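# Optimal codes and the exact minimum energy to send k bits over fading channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that orthogonal signalling minimizes the error probability in white Gaussian noise whenever the received signal has an unknown sign. This holds for every number of messages, every energy and every symmetric fading law. It settles the classical signal-design problem for the phase-incoherent channel, the noncoherent counterpart of the weak simplex conjecture. We then determine exactly the minimum energy needed to send $k$ bits over a multiple-antenna Rayleigh block-fading channel, for every error probability below $1/2$ and all sufficiently large $k$. Without channel state information, the optimum is pulse-position modulation with flat pulses of at most two consecutive lengths. With channel state information at the receiver, it equals the performance of the regular simplex on the unfaded channel.

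## 1. Problem and results

Consider the channel
$$Y_i=U_iH_i+Z_i,\qquad i=1,2,\dots,\tag{1}$$
where $U_i\in\mathbb C^{n_c\times m_t}$, $H_i\in\mathbb C^{m_t\times m}$, and all entries of the $H_i$ and $Z_i$ are independent $\mathcal{CN}(0,1)$. A code has $M$ equiprobable codewords, each with $\sum_i\|U_i\|_F^2\le E$. The blocklength is unrestricted.

Let $\epsilon^*(E,M)$ be the infimum of the average error probability without channel state information (CSI). Let $\epsilon^*_{\rm R}(E,M)$ be the same quantity when the receiver knows the $H_i$. Inverting these functions at $M=2^k$ gives the minimum energy to send $k$ bits. Let $M^*(E,\epsilon)$ be the largest $M$ with $\epsilon^*(E,M)\le\epsilon$.

Logarithms are natural. We write $\varphi,\Phi,Q$ for the standard normal density, distribution function and tail, and set
$$\mathcal E=mE,\qquad q=Q^{-1}(\epsilon).$$
The variables $\zeta\sim N(0,1)$, $S,S_i\sim{\rm Exp}(1)$, $G_i\sim{\rm Gamma}(m,1)$ and $\Gamma_n\sim{\rm Gamma}(n,1)$ are independent of each other and of everything else. Positive constants $c,C$ may change from line to line.

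### Previous results

For $0<\epsilon<1/2$ and maximal error probability, Yang, Durisi and Polyanskiy [1] proved
$$\log M^*=\mathcal E-\Big(\frac{3q\mathcal E}{2}\Big)^{2/3}(\log\mathcal E)^{1/3}+O\Big(\frac{\mathcal E^{2/3}\log\log\mathcal E}{(\log\mathcal E)^{2/3}}\Big).\tag{2}$$
With receiver CSI they obtained $\mathcal E-q\sqrt{2\mathcal E}+\frac12\log\mathcal E+O(\sqrt{\log\mathcal E})$. To my knowledge these are the best known expansions for (1).

For the unfaded channel, Mulgund [3] recently replaced the bounds of [2] by an exact formula, by proving the weak simplex conjecture. His theorem assumes a coherent receiver and a fixed bound on each received energy, so it covers neither fading problem.

For the phase-incoherent channel, orthogonal signals were known to be optimal for $M=2$ (Helstrom [4]) and locally optimal for all $M$ (Scholtz and Weber [5]). Schaffner [6] found global optima for a few values of $M$ in two complex dimensions. The classical theory of diversity signalling [7, 8] takes orthogonal signals as its starting point.

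### New results

Let $s_1,\dots,s_M$ be random vectors in $\mathbb R^d$ or real $\ell_2$. Message $j$ has prior probability $\pi_j>0$ and produces the observation $s_j+Z$, where $Z$ is independent standard Gaussian noise. Let $L_j$ be the density of $s_j+Z$ with respect to the law of $Z$.

**Theorem 1.** Suppose each $s_j$ has the same law as $-s_j$. Let $L_1^*,\dots,L_M^*$ be independent, with $L_j^*$ distributed as $L_j(Z)$. Then the optimal probability of correct decoding is at most
$$\mathbb E\max_j\pi_jL_j^*.$$
Equality holds if the $s_j$ lie in mutually orthogonal subspaces. In finite dimension it holds only in that case.

Thus moving the codewords to disjoint slots with unchanged fading statistics never increases the error probability. The symmetry hypothesis holds whenever the carrier phase is uniform and unknown.

**Corollary 2.** Let $Y=Hu_j+Z$ in $\mathbb C^d$, with $d\ge M$ and $\|u_j\|^2=E>0$. Suppose the unknown scalar $H$ is circularly symmetric and not identically zero. Then the signal sets of minimum error probability are exactly the orthogonal ones.

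The case $|H|=1$ is the problem of [4, 5].

For channel (1), call a nonincreasing sequence $x=(x_i)$ with $x_i\ge0$ and $\sum x_i=E$ a *pulse*. It is *flat of length $N$* if it has $N$ entries equal to $E/N$. Define
$$W_x=\sum_i\Big[\frac{x_iG_i}{1+x_i}-m\log(1+x_i)\Big],\qquad F_x(t)=\mathbb P(W_x\le t).$$

**Theorem 3.** For every $E>0$ and $M\ge2$,
$$1-\epsilon^*(E,M)=\max_{x^1,\dots,x^M}\ \frac1M\int_{\mathbb R}\Big(1-\prod_{j=1}^MF_{x^j}(t)\Big)e^t\,dt,\tag{3}$$
where the maximum is over pulses. An optimal code gives the messages disjoint sets of blocks and uses one antenna and one symbol per block.

**Theorem 4.** For every $\delta\in(0,1/4)$ and $m$ there is $M_0$ with the following property. If $M\ge M_0$ and $\delta\le\epsilon^*(E,M)\le\frac12-\delta$, then every maximizer in (3) consists of flat pulses whose lengths differ by at most one. Hence
$$1-\epsilon^*(E,M)=\max_{N\ge1,\ 0\le J\le M}\ \frac1M\int_{\mathbb R}\big(1-F_N(t)^JF_{N+1}(t)^{M-J}\big)e^t\,dt,$$
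where $N,J$ are integers and
$$F_N(t)=\mathbb P\Big(\Gamma_{mN}\le(1+N/E)\big(t+mN\log(1+E/N)\big)\Big).$$
For every large $M$ there are energies in this range at which both lengths are needed.

The error term in (2) can now be reduced to $o(1)$.

**Corollary 5.** Fix $0<\epsilon<1/2$. Let $\xi_n$ be the $\epsilon$-quantile of $(\mathcal E/n)\Gamma_n-n\log(1+\mathcal E/n)$, and let $\gamma$ be Euler's constant. As $E\to\infty$, for both average and maximal error probability,
$$\log M^*(E,\epsilon)=\max_{n\in m\mathbb N}\xi_n+\frac13\log\frac{2\mathcal E^2\log\mathcal E}{3q}-\log\varphi(q)-\gamma+o(1).$$

For receiver CSI, put
$$A=\frac{2\mathcal EM}{M-1},\qquad \epsilon_\triangle(E,M)=1-\mathbb E\big[\Phi(\zeta+\sqrt A)^{M-1}\big].$$
This is the error probability of the regular simplex of energy $\mathcal E$ without fading.

**Theorem 6.** For every $\delta\in(0,1/4)$ there is $M_0$ such that, if $M\ge M_0$ and $\delta\le\epsilon_\triangle(E,M)\le\frac12-\delta$, then
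$$\epsilon^*_{\rm R}(E,M)=\epsilon_\triangle(E,M).$$
The same holds for maximal error probability, and no code attains the infimum.

Consequently, for $0<\epsilon<1/2$ and all large $k$, the infimum of the energy needed to send $k$ bits with receiver CSI is exactly
$$\frac{(1-2^{-k})a^2}{2m},\qquad\text{where}\quad\mathbb E\big[\Phi(\zeta+a)^{2^k-1}\big]=1-\epsilon.$$

The thresholds $M_0$ come from compactness arguments and are not explicit. I do not prove that optimal pulses are flat for small $M$.

### Results used

**(R1)** For origin-symmetric convex sets $K_1,K_2\subset\mathbb R^d$,
$$\mathbb P(Z\in K_1\cap K_2)\ge\mathbb P(Z\in K_1)\,\mathbb P(Z\in K_2)$$
(Royen [9]). If the sets have nonempty interior and equality holds, then for some subspace $V$ they are invariant under translation by $V$ and $V^\perp$ respectively [10, Theorem 1.3].

**(R2)** Let $u_j$ be unit vectors. Let $f_j\ge0$ be bounded log-concave functions on $\mathbb R$ with $\mathbb Ef_j(\zeta)>0$ and $\mathbb E[\zeta f_j(\zeta)]=0$. Then
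$$\mathbb E\prod_jf_j(\langle Z,u_j\rangle)\ge\prod_j\mathbb Ef_j(\zeta).$$
This is [3, Lemma 4.1], a case of a theorem of Milman, Nakamura and Tsuji.

**(R3)** A log-concave real variable $X$ with variance $v>0$ has density at most $v^{-1/2}$ and satisfies $\mathbb P(X\ge\mathbb EX)\ge1/e$ [11, Lemmas 5.4 and 5.5].

**(R4)** The maximal error probability of any code of energy $mE$ on the unfaded channel can be approached by codes of energy $E$ on (1) with receiver CSI [1, Theorem 9].

Slicing the decoding integral into level sets, as in Section 2, follows Balitskiy, Karasev and Tsigler [12], who combined it with Šidák's inequality for antipodal codes. Royen's inequality has also been applied recently to high-dimensional testing [13]. The Fourier calculus for weighted exponentials follows [14] and [1].

## 2. Optimality of orthogonal signals

**Proof of Theorem 1.** First work in $\mathbb R^d$. By symmetry,
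$$L_j(y)=\mathbb E\big[e^{-\|s_j\|^2/2}\cosh\langle y,s_j\rangle\big].$$
This function is finite, even and convex. So $K_j(t)=\{y:\pi_jL_j(y)\le t\}$ is symmetric and convex. The optimal success probability is $\mathbb E\max_j\pi_jL_j(Z)$, and repeated use of (R1) gives
$$\mathbb E\max_j\pi_jL_j(Z)=\int_0^\infty\Big(1-\mathbb P\big(Z\in\textstyle\bigcap_jK_j(t)\big)\Big)dt\le\displaystyle\int_0^\infty\Big(1-\prod_j\mathbb P(Z\in K_j(t))\Big)dt.$$
The right side equals $\mathbb E\max_j\pi_jL_j^*$.

In $\ell_2$, apply this to the first $d$ coordinates. Their likelihood ratios are conditional expectations of $L_j(Z)$ and converge to it in $L^1$. Both sides of the inequality therefore converge.

Let $V_j$ be the closed span of the support of $s_j$. Then $L_j(Z)$ depends only on the components of $Z$ in $V_j$. If the $V_j$ are orthogonal, the $L_j(Z)$ are independent and equality holds.

Conversely, suppose equality holds in finite dimension. For $t>1$, each $K_j(t)$ has nonempty interior. Its space of translation invariance is exactly $V_j^\perp$, because $L_j\to\infty$ along every ray in $V_j$. For almost every such $t$, equality must hold in (R1) for every pair $K_i(t),K_j(t)$. Hence $V\subset V_i^\perp$ and $V^\perp\subset V_j^\perp$ for some $V$, which gives $V_i\perp V_j$. ∎

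**Proof of Corollary 2.** By unitary invariance, the law of $L_j(Z)$ depends only on $\|u_j\|$. Also $V_j=\mathbb Cu_j$. Two complex lines are orthogonal as real subspaces exactly when they are orthogonal in $\mathbb C^d$. Apply Theorem 1. ∎

**Proof of Theorem 3.** For a codeword $(U_i)$, let $x$ list the nonzero eigenvalues of all the matrices $U_iU_i^*$ in decreasing order. The columns of $Y_i$ are independent $\mathcal{CN}(0,I+U_iU_i^*)$. Diagonalizing shows that the log-likelihood ratio has the law of $W_x$ under noise alone. When this codeword is sent, it has the law of
$$\ell_x=\sum_i\big[x_iG_i-m\log(1+x_i)\big].$$
By Theorem 1, the success probability is at most $M^{-1}\mathbb E\max_je^{W_{x^j}}$ with independent $W_{x^j}$. This is the expression in (3). It is attained by sending the amplitudes $(x^j_i)^{1/2}$ in distinct blocks.

It remains to show that the maximum exists. Nonincreasing nonnegative sequences with sum at most $E$ form a compact subset of $\ell_2$, since $x_i\le E/i$. The map $x\mapsto W_x$ is continuous into $L^2$. To see this, center each $G_i$ and note that $\log(1+x)-x/(1+x)$ has derivative between $0$ and $x$. Since $\mathbb Ee^{W_x}=1$, Scheffé's lemma makes $x\mapsto e^{W_x}$ continuous into $L^1$. So the maximum over this compact set exists.

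Finally, appending an entry to $x$ multiplies $e^{W_x}$ by an independent factor of mean one. By Jensen's inequality this cannot decrease the objective. We may therefore require $\sum x_i=E$. ∎

## 3. Two lemmas

An *exponential sum* is a variable
$$X=w_0\zeta+\sum_{i\ge1}w_i(S_i-1),\qquad w_0\ge0,\quad w_1\ge w_2\ge\dots\ge0,$$
with variance $v=\sum_{i\ge0}w_i^2\in(0,\infty)$. Its law is log-concave, and $\mathbb EX^4\le9v^2$.

**Lemma 7.**

(a) A sequence of exponential sums with variances in a compact subset of $(0,\infty)$ has a subsequence converging in law to an exponential sum. Along it, the variance and each $w_i$ with $i\ge1$ converge to those of the limit.

(b) If $w_0>0$ and $z<0$, then $\mathbb P(X\le z)\ge\Phi(z/w_0)$. The inequality is strict if $w_1>0$.

(c) If $z\le0$, then $\mathbb P(X\le z)\ge\frac12+z/\sqrt v$.

Part (c) is essentially [1, Lemma 14], and (b) is a strict form of [1, Lemma 17].

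*Proof.* (a) Take a diagonal subsequence. We have $\sum_{i>l}w_i^3\le v^{3/2}/\sqrt l$. So the log-characteristic function of the terms beyond index $l$ differs by $O(|\omega|^3/\sqrt l)$ from that of a Gaussian with the same variance. Pass to the limit and then let $l\to\infty$.

(b) Let $f_w$ be the density of $X+wS$, and let $f=f_0$. These densities are positive, smooth and log-concave. Differentiating the characteristic function in its argument and in $w_i$ gives
$$zf(z)=-w_0^2f'(z)-\sum_{i\ge1}w_i^2f'_{w_i}(z),\qquad \frac{\partial}{\partial w_i}\mathbb P(X\le z)=w_if'_{w_i}(z)\quad(i\ge1).$$
Since $z<0$, the first identity gives $f_w'(z)>0$ for some $w\in[0,w_1]$. By log-concavity, $f_w'>0$ on $(-\infty,z]$.

Assume $w_1>0$. The variable $w_1S$ has the law of $wS$ plus an independent nonnegative variable. That variable is a copy of $w_1S$ with probability $1-w/w_1$, and zero otherwise. Hence $f'_{w_1}(z)>0$.

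Now replace each $w_i$, $i\ge1$, by $\min(w_i,s)$, and let $s$ decrease from $w_1$ to $0$. At each $s>0$ only finitely many weights move, and they are the largest ones. The preceding argument and the second identity show that $\mathbb P(X\le z)$ strictly decreases. Its limit is $\Phi(z/w_0)$.

(c) Let $z\uparrow0$ in (b), adding a vanishing Gaussian term if $w_0=0$. This gives $\mathbb P(X\le0)\ge1/2$. Now use the density bound in (R3). ∎

Given pulses $x^1,\dots,x^M$, take the $W_{x^j}$ independent. Put
$$T=\max_jW_{x^j},\qquad T_j=\max_{i\ne j}W_{x^i},$$
and let $\tau$ be the median of $T$. The next lemma shows that $T$ concentrates for every choice of pulses.

**Lemma 8.** For $s\ge0$ we have $\mathbb P(T>\max(\tau,4)+s)\le e^{-s/4}$. If $\mathcal E$ is large and $\tau\ge3\mathcal E/4$, then
$$\mathbb E(T-\tau)^2\le C,\qquad \mathbb P(T\ne T_j)\le\eta:=e^{-\mathcal E/3}.\tag{4}$$

*Proof.* Fix a pulse $x$ and write $\bar F_x=1-F_x$. The function $h=-\log\bar F_x$ is convex. Put
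$$\mu=-\mathbb EW_x=m\sum_i\Big[\log(1+x_i)-\frac{x_i}{1+x_i}\Big],$$
$$B=-\log\mathbb Ee^{W_x/2}=m\sum_i\Big[\log\Big(1+\frac{x_i}2\Big)-\frac12\log(1+x_i)\Big].$$
The bracketed functions vanish at zero, and their derivatives are $x/(1+x)^2$ and $x/(2(1+x)(2+x))$. Hence $B\ge\mu/4$.

By (R3), $h(-\mu)\le1$. By Markov's inequality, $h(t)\ge t/2+\mu/4$. For $t\ge4$, the chord of $h$ over $[-\mu,t]$ therefore has slope at least $1/4$. Convexity gives
$$\bar F_x(t+s)\le e^{-s/4}\bar F_x(t)\qquad(t\ge4,\ s\ge0).$$

At the median, $\frac12\le\sum_j\bar F_{x^j}(\tau)\le\log2$. The union bound now gives the upper tail estimate. For $0\le s\le\tau-4$ we also get
$$\mathbb P(T\le\tau-s)\le\exp\Big(-\sum_j\bar F_{x^j}(\tau-s)\Big)\le\exp(-e^{s/4}/2).$$
Since $T\ge-\mathcal E$ always, the second moment bound follows. Finally,
$$\mathbb P(T\ne T_j)\le\bar F_{x^j}(\tau/2)+\mathbb P(T\le\tau/2),$$
and $\bar F_x(t)\le e^{-t}$ by Markov's inequality. ∎

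## 4. The optimal code without CSI

### Proof of Theorem 4

Consider any sequence of maximizers of (3) with $M\to\infty$ and $\epsilon^*(E,M)\to\epsilon\in(0,1/2)$. It suffices to prove the structural claim along a subsequence. Fano's inequality gives $(1-\epsilon^*)\log M\le\mathcal E+\log2$, so $\mathcal E\to\infty$. Set
$$n_0=(\mathcal E/\log\mathcal E)^{2/3},\qquad\sigma_0=\mathcal E/\sqrt{n_0}=n_0\log\mathcal E.$$
For a pulse $x$ write $\lambda=m\sum\log(1+x_i)$ and $\sigma^2=m\sum x_i^2$. Then
$$\ell_x=\mathcal E-\lambda+\sigma X,$$
where $X$ is an exponential sum of variance one.

Take $\ell_x$ independent of $T$ and $T_j$. Message $j$ has error probability $e_j=\mathbb P(\ell_{x^j}\le T_j)$. A change of measure gives
$$\mathbb E\max(e^{W_x},e^{T_j})=1+\mathbb Ee^{T_j}-R_j(x),$$
where
$$R_j(x)=\mathbb E\min(1,e^{T_j-\ell_x})=\mathbb P(\ell_x\le T_j+S).$$
Thus $x^j$ minimizes $R_j$ over all pulses. Put also $R(x)=\mathbb P(\ell_x\le T+S)$.

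**Step 1: locating $T$.** For every pulse $x$,
$$e_j\le R_j(x^j)\le R_j(x)\le R(x).$$
So $\inf R\ge\epsilon^*$. The flat pulse of length $\lceil n_0/m\rceil$ has $\lambda,\sigma\le\sigma_0$ for large $\mathcal E$. Chebyshev's inequality for this pulse and the upper tail bound in Lemma 8 then force
$$\tau\ge\mathcal E-C\sigma_0.\tag{5}$$
Hence (4) applies, and
$$R(x^j)\le\inf R+\eta\quad\text{for all }j.\tag{6}$$

Any pulse with $\mathbb P(\ell_x>\mathcal E/2)\ge1/3$ has $\sigma^2\ge c\mathcal E$, because $\mathbb E|\ell_x|\le\sigma+\sigma^2/2$. This applies to a message with $e_j\le\epsilon^*$. For that message, (R3) gives $R_j(x^j)\le e_j+1/\sigma$. Therefore $\inf R\to\epsilon$. By (6), $R(x^j)\to\epsilon$ uniformly in $j$, and so every $x^j$ has $\sigma^2\ge c\mathcal E$.

**Step 2: no entry dominates.** Choose any $j=j(M)$. Write $x=x^j$ and $z=(\tau-\mathcal E+\lambda)/\sigma$. By (4) and (R3), $\mathbb P(X\le z)\to\epsilon$. Chebyshev's inequality and Lemma 7(c) give
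$$-C\le z\le\epsilon-\tfrac12+o(1).$$
Since $\lambda-z\sigma=\mathcal E-\tau$, inequality (5) yields
$$\lambda+c\sigma\le\mathcal E-\tau\le C\sigma_0.\tag{7}$$

Pass to a subsequence along which $z\to z_\infty<0$ and $X$ converges as in Lemma 7(a). Call the limit $X_\infty$ and its weights $w_i$. Then $\mathbb P(X_\infty\le z_\infty)=\epsilon$.

Suppose $w_1>0$. Fix $l$ and form a pulse $x'$ by splitting each of the $l$ largest entries of $x$ into $l$ equal parts. This changes $\lambda$ by at most $ml^2\log(1+E)=o(\sigma)$. With the original $\lambda$ and $\sigma$, the variable $(\ell_{x'}-\mathcal E+\lambda)/\sigma$ converges in law to $w_0\zeta$ plus a centered variable whose variance tends to zero as $l\to\infty$. Thus
$$\lim_{l\to\infty}\lim_{M\to\infty}R(x')=\mathbb P(w_0\zeta\le z_\infty)<\epsilon.$$
The strict inequality is Lemma 7(b) if $w_0>0$, and is trivial if $w_0=0$. This contradicts $\inf R\to\epsilon$. We conclude that
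$$x_1/\sigma\to0,\qquad X\Rightarrow\zeta,\qquad z\to-q.\tag{8}$$

**Step 3: every pulse is exactly flat.** Suppose $x$ has two distinct positive entries $a,b$. Hold $s=a+b$ fixed and vary $p=ab$. Since $0<p<s^2/4$, optimality requires
$$\partial_pR_j=0,\qquad\partial_p^2R_j\ge0.\tag{9}$$

Let $\chi(\omega)$ be the characteristic function of $\ell_x-T_j$, and set
$$u=-i\omega,\qquad K=1+s+p,\qquad P=1+su+pu^2.$$
The entries $a,b$ contribute the factor $(K^u/P)^m$ to $\chi$. Consequently
$$\partial_p\chi=\frac{m\,u(u-1)(pu-1)}{KP}\,\chi.\tag{10}$$

For $l=1,2$, let $g_l$ be the density with characteristic function $\chi/P^l$. It is the density of $\ell_x-T_j$ plus $l$ independent copies of $aS_1+bS_2$. With $\rho=x_1/\sigma\to0$, concavity of the logarithm gives
$$|\chi(\omega/\sigma)|\le\prod_i(1+\omega^2x_i^2/\sigma^2)^{-m/2}\le(1+\rho^2\omega^2)^{-1/(2\rho^2)}.$$
For each fixed $n$, this is eventually at most $(1+\omega^2/n)^{-n/2}$. The bound justifies the differentiations below. Together with (4), (8) and dominated convergence in the inversion formula, it also gives
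$$\sigma^{r+1}g_l^{(r)}(0)\to\varphi^{(r)}(-q)\quad\text{for every fixed }r\ge0.\tag{11}$$

Fourier inversion for $R_j=\mathbb P(\ell_x-T_j-S\le0)$ reads
$$R_j=\frac12-\frac1{2\pi}\,{\rm p.v.}\!\int\frac{\chi}{u(u-1)}\,d\omega.$$
By (10),
$$\partial_pR_j=\frac m{2\pi K}\int\frac{(1-pu)\chi}{P}\,d\omega=\frac mK\big(g_1(0)-pg_1'(0)\big).$$
So (9) and (11) give $p\sim\sigma/q$. In particular $K\to\infty$.

Differentiate again, using (10), $\partial_pP=u^2$ and the vanishing of the first derivative. With $D$ denoting differentiation of the density,
$$\partial_p^2R_j=-\frac mK\Big[D+(1+s)D^2+\frac mKD(D-1)(pD-1)^2\Big]g_2(0).$$
Apply each of the three operators in the bracket to $g_2$ at zero, and multiply by $\sigma^2$. By (11):

- the first term tends to $q\varphi(q)>0$;
- the second is $O((1+s)/\sigma)$, which tends to zero by (8);
- the third is $O(1/K)$, because $p=O(\sigma)$.

Hence $\partial_p^2R_j<0$ for large $M$, contradicting (9). Since $j(M)$ was arbitrary, all pulses are flat for large $M$.

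**Step 4: the lengths are consecutive.** Let $N_j$ be the length of $x^j$, and put $n_j=mN_j=\nu_jn_0$. A flat pulse with $n=mN$ has
$$\sigma=\mathcal E/\sqrt n,\qquad\lambda=n\log(1+\mathcal E/n).$$
Here $\lambda$ increases with $n$, and $\lambda/\sigma_0\to\nu/3$ when $n=\nu n_0$. So (7) confines all $\nu_j$ to a compact subset of $(0,\infty)$. By (7) we may also assume that $(\mathcal E-\tau)/\sigma_0\to d\in(0,\infty)$.

For real $n>0$, let $\Phi_n$ be the distribution function of $(\Gamma_n-n)/\sqrt n$. Its characteristic function has modulus $(1+\omega^2/n)^{-n/2}$ and logarithm
$$-n\log(1-i\omega/\sqrt n)-i\omega\sqrt n.$$
Applying $n\partial_n$ once or twice to this logarithm gives $O(|\omega|^3/\sqrt n)$. By Fourier inversion,
$$\Phi_{\nu n_0}(y)\to\Phi(y)\tag{12}$$
together with all partial derivatives in $(\nu,y)$ of order at most two. The convergence is uniform in $y$ and locally uniform in $\nu$.

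On flat pulses, $R$ is the restriction to $\nu n_0\in m\mathbb N$ of
$$\widetilde R(\nu)=\mathbb E\,\Phi_{\nu n_0}\!\left(\sqrt\nu\Big[\frac{T+S-\mathcal E}{\sigma_0}+\frac{\nu\log(1+\mathcal E/(\nu n_0))}{\log\mathcal E}\Big]\right).$$
By (4), $(T+S-\mathcal E)/\sigma_0\to-d$ in $L^2$. Hence, locally in $C^2$,
$$\widetilde R(\nu)\to\Phi\big(\nu^{3/2}/3-d\sqrt\nu\big).$$
The limit has a unique minimum, at $\nu=d$, and its second derivative there is positive. By (6) and $\inf R\to\epsilon$,
$$\nu_j\to d\ \text{ uniformly in }j,\qquad d=(3q/2)^{2/3}.\tag{13}$$
Moreover $\widetilde R''\ge c$ near $d$. If $N_j\ge N_i+2$, strong convexity and (6) give
$$\widetilde R(\nu_i+m/n_0)\le\inf R+\eta-c/n_0^2<\inf R.$$
This is impossible, since the left side is the value of $R$ at the flat pulse of length $N_i+1$. So the lengths differ by at most one.

**Step 5: both lengths can be needed.** Fix a large $M$. The continuity shown in the proof of Theorem 3 makes $\epsilon^*$ continuous in $E$. So the energies covered by Theorem 4 form a compact interval $I$. Let $C_N\subset I$ be the closed set on which the code with all lengths equal to $N$ is optimal.

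The weighted arithmetic–geometric mean inequality gives
$$F_N^{M-1}F_{N'}\le(1-1/M)F_N^M+F_{N'}^M/M,$$
with strict inequality wherever $F_N\ne F_{N'}$. If two equal-length codes tie, a mixed code therefore beats both. Thus the sets $C_N$ are disjoint.

By (13), only finitely many $C_N$ are nonempty. None contains both endpoints of $I$. Indeed, $q$ takes two different fixed values there, while $\mathcal E\sim\log M$ at both, as shown after (14) below. Since $I$ is connected, the $C_N$ do not cover it. ∎

### Proof of Corollary 5

Put $d=(3q/2)^{2/3}$ and
$$\sigma_*=\sigma_0/\sqrt d,\qquad t_M=\log(M\varphi(q)/\sigma_*).$$
Call $t$ *central* if $t=\mathcal E-d\sigma_0+o(\sigma_0)$.

Consider any orthogonal code with flat pulses for which $\nu_j\to d$ uniformly. By (12), the density $f_j$ of $\ell_{x^j}$ satisfies $f_j=O(\sigma_0^{-1})$ and $f_j'=O(\sigma_0^{-2})$. At central points, $\sigma_*f_j\to\varphi(q)$. So for central $t$, uniformly in $j$,
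$$\bar F_{x^j}(t)=e^{-t}\int_0^\infty f_j(t+s)e^{-s}ds\sim e^{-t}\varphi(q)/\sigma_*.\tag{14}$$
For an optimal code, $\tau$ is central by Step 4. Taking $t=\tau$ in (14) then gives $t_M=\tau+O(1)$. So $t_M$ is central too, and $\log M\sim\mathcal E$.

Whenever $t_M$ is central, (14) gives $\mathbb P(T\le t_M+s)\to\exp(-e^{-s})$. By (4), it follows that $\mathbb ET=t_M+\gamma+o(1)$. Expanding the distribution function of $\ell_{x^j}$ about $\mathbb ET$ gives
$$e_j=\mathbb P(\ell_{x^j}\le\mathbb ET)+O(\sigma_0^{-2}).$$
The quantile $\xi_{n_j}$ is also central. Therefore
$$\sigma_*(e_j-\epsilon)=(\varphi(q)+o(1))(t_M+\gamma-\xi_{n_j})+o(1).\tag{15}$$

*Achievability.* Write $\xi_n=\mathcal E-n\log(1+\mathcal E/n)+z_n\mathcal E/\sqrt n$. Here $z_n\le\epsilon-1/2$ by Lemma 7(c), and $z_n\to-q$. Comparison with $n\approx n_0$ confines the maximizing $n/n_0$ to a compact subset of $(0,\infty)$. On such a set,
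$$(\xi_{\nu n_0}-\mathcal E)/\sigma_0\to-\nu/3-q/\sqrt\nu$$
uniformly, and the limit is maximized only at $\nu=d$. So the maximizing $n$ satisfies $n/n_0\to d$.

Use this $n$ for every message. For a fixed $\alpha>0$, choose $M$ with $t_M+\gamma=\max_n\xi_n-\alpha+o(1)$. By (15), eventually $e_j<\epsilon$ for every $j$.

*Converse.* Take $M=M^*(E,\epsilon)$. Adding a message increases the optimal average error by at most $1/(M+1)$. Hence $\epsilon^*(E,M)\to\epsilon$, and (15) applies to the optimal code. Some $e_j$ is at most $\epsilon$, so $t_M+\gamma\le\max_n\xi_n+o(1)$.

Substituting the definitions of $t_M$ and $\sigma_*$ completes the proof. ∎

## 5. The exact limit with receiver CSI

Given the fading, the received signals have unequal energies. The comparison behind the simplex theorem fails for unequal thresholds [3, Remark 2.2]. We use the tilting argument of [3] to obtain a weaker bound that allows unequal thresholds and remains exact at the simplex. We then show that Rayleigh fluctuations make that bound strictly worse on average.

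Let $r=\varphi/\Phi$. The map $s\mapsto s+r(s)$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. Define
$$\Psi(s+r(s))=\log\Phi(s)+r(s)^2/2.$$
At $\beta=s+r(s)$, differentiation gives
$$\Psi'(\beta)=r(s),\qquad\Psi''(\beta)=-\frac{r(s)\beta}{1-r(s)\beta}.$$

As $s\to-\infty$, we have $r(s)=|s|+|s|^{-1}-2|s|^{-3}+O(|s|^{-5})$. As $s\to+\infty$, we have $r(s)=\varphi(\beta)(1+O(\beta\varphi(\beta)))$. It follows that $\Psi$ increases from $-\infty$ to $0$, and that
$$s+r(s)\ge\frac c{1+|s|},\qquad r(s)\le C(1+|s|),\qquad|\Psi'(\beta)|+|\Psi''(\beta)|\le C(1+\beta^{-2}).\tag{16}$$
It also follows that, as $\beta\to\infty$,
$$-\Psi^{(i)}(\beta)=Q^{(i)}(\beta)+O(\beta^2\varphi(\beta)^2),\qquad i=0,1,2.\tag{17}$$

**Lemma 9.** Let $u_j\in\mathbb R^d$ be unit vectors and let $b_j\in\mathbb R$. If $b_j+\langle y,u_j\rangle>0$ for all $j$, then
$$\log\mathbb P(\langle Z,u_j\rangle\le b_j\ \forall j)\ge-\frac{\|y\|^2}2+\sum_j\Psi(b_j+\langle y,u_j\rangle).$$

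*Proof.* The right side tends to $-\infty$ at infinity and at the boundary of its domain. So we may take $y$ to be its maximizer. Write $\beta_j=b_j+\langle y,u_j\rangle=s_j+r(s_j)$. Stationarity gives $y=\sum_jr(s_j)u_j$.

The functions $f_j(z)=e^{r(s_j)z}\mathbf 1\{z\le\beta_j\}$ are bounded and log-concave. Completing the square gives $\mathbb Ef_j(\zeta)=e^{\Psi(\beta_j)}$ and $\mathbb E[\zeta f_j(\zeta)]=0$. A Gaussian shift by $y$ gives
$$\mathbb P(\langle Z,u_j\rangle\le b_j\ \forall j)=e^{-\|y\|^2/2}\,\mathbb E\prod_jf_j(\langle Z,u_j\rangle).$$
Apply (R2). ∎

### Proof of Theorem 6

Achievability follows from (R4) applied to the simplex. For the converse, consider any sequence of codes with $M\to\infty$ and $\epsilon_\triangle\to\epsilon\in(0,1/2)$. We show that their average error eventually exceeds $\epsilon_\triangle$. By spending spare energy in an otherwise unused block, we may assume that every codeword has energy exactly $E$.

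Let $Z_{\max}$ be the maximum of $M$ independent standard normals. Its variance tends to zero, and its mean is asymptotic to $\sqrt{2\log M}$. The formula for $\epsilon_\triangle$ therefore gives
$$\sqrt A-Z_{\max}\to q\ \text{ in }L^2,\qquad\log M\sim A/2.\tag{18}$$

**Step 1: conditioning on the fading.** Scale the output by $\sqrt2$, so that the real noise coordinates have unit variance. Append to every received signal the same extra coordinate $\sqrt{A/M}$, observed in independent noise. This does not change the error probability.

Call the resulting vectors $s_j$, and put $a_j=\|s_j\|^2$. If codeword $j$ has eigenvalue sequence $x$, then $a_j$ has the law of $A/M+2\sum_ix_iG_i$. Hence $\mathbb Ea_j=A$, and
$$X_j=\frac{a_j-A}{2\sqrt A}$$
is distributed as an exponential sum, with variance $v_j\in(0,A]$. The $X_j$ may be dependent.

For fixed fading, define
$$p(t)=\mathbb P(\langle Z,s_j\rangle\le t+a_j/2\ \forall j),\qquad p_0(t)=\Phi(z_t)^M,\qquad z_t=\frac{t+A/2}{\sqrt A}.$$
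The conditional success probability is $M^{-1}\int e^t(1-p(t))\,dt$. Replacing $p$ by $p_0$ gives $1-\epsilon_\triangle$. So we must prove
$$\int_{\mathbb R}e^t\,\mathbb E[p_0(t)-p(t)]\,dt<0.\tag{19}$$

Set
$$\theta_t=\sqrt A\,r(z_t),\qquad\beta(t,a)=\frac{t+\theta_t+a/2}{\sqrt a}.$$
Apply Lemma 9 in the span of the $s_j$ and the extra coordinate. Take $u_j=s_j/\sqrt{a_j}$, and let $y$ point along the extra coordinate with length $\sqrt M\,r(z_t)$. Then $\langle y,s_j\rangle=\theta_t$ for every $j$. Also $\beta(t,A)=z_t+r(z_t)$, so
$$\log p_0(t)=-\|y\|^2/2+M\Psi(\beta(t,A)).$$
Using $1-e^{-w}\le w$, we obtain
$$p_0(t)-p(t)\le p_0(t)\sum_j\big[\Psi(\beta(t,A))-\Psi(\beta(t,a_j))\big],\tag{20}$$
provided all $\beta(t,a_j)$ are positive.

**Step 2: the range $t\ge A/4$.** Here (20) always applies. The contribution to (19) is at most $\sum_j[\mathbb E\kappa(a_j)-\kappa(A)]$, where
$$\kappa(a)=-\int_{A/4}^\infty e^tp_0(t)\Psi(\beta(t,a))\,dt.$$
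We compare $\kappa$ with
$$\kappa_0(a)=\int_{A/4}^\infty e^tp_0(t)Q(\beta_0)\,dt,\qquad\beta_0=\frac{t+a/2}{\sqrt a}.$$

Since $\beta\ge\beta_0\ge\sqrt{2t}$, estimate (17) gives $\kappa\le(1+o(1))\kappa_0$ uniformly in $a>0$.

For $a\in[A/2,2A]$ we have $\varphi(\beta_0)\le e^{-t}$ and $\theta_t=O(\sqrt A\,e^{-t})$. By (17), the two integrands, and their first two derivatives in $a$, differ by $O(t^Ce^{-t})$. Hence $\kappa-\kappa_0=O(e^{-A/5})$ in $C^2[A/2,2A]$.

The variable $T'=\max(A/4,\sqrt AZ_{\max}-A/2)$ has distribution function $p_0$ on $[A/4,\infty)$. Fubini's theorem and a Gaussian shift give
$$\kappa_0(a)=\mathbb E\big(e^{\sqrt a\zeta-a/2}-e^{T'}\big)^+=\mathbb E\,\Phi\Big(\frac{a/2-T'-S}{\sqrt a}\Big).$$
This function increases with $a$ and takes values in $[0,1]$. By (18), $(A/2-T'-S)/\sqrt A\to q$ in $L^2$.

Define $h(y)=\kappa(A+2\sqrt A\,y)$ for $y>-\sqrt A/2$. The preceding facts give
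$$h(y)\le\Phi(q+y)+o(1)\ \text{ uniformly},\qquad h\to\Phi(q+\cdot)\ \text{ in }C^2[-1,1].\tag{21}$$
The uniformity in the first statement follows from the monotonicity of $\kappa_0$.

We claim that for large $M$,
$$\mathbb Eh(X_j)-h(0)\le-c\min(v_j,1)\quad\text{for all }j.\tag{22}$$

Since $\Phi''(q)<0$, the second part of (21) makes $h$ uniformly strictly concave near zero. As $h$ is also bounded,
$$h(y)\le h(0)+h'(0)y-cy^2+Cy^4$$
on its whole domain. Now $\mathbb EX_j=0$ and $\mathbb EX_j^4\le9v_j^2$. This proves (22) when $v_j\le v_0$, for a small fixed $v_0>0$.

For larger variances, note that every exponential sum $X$ satisfies
$$1-\mathbb E\Phi(q+X)=\mathbb P(X+\zeta\le-q)>\Phi(-q),$$
where $\zeta$ is independent of $X$. This is immediate if $X$ is Gaussian, and follows from Lemma 7(b) otherwise. By Lemma 7(a), the gap is uniform over variances in a compact subset of $(0,\infty)$. By Lemma 7(c), the probability is at least $\frac12-q/\sqrt v$, so the gap stays bounded away from zero as $v\to\infty$. It is therefore uniform over $v\ge v_0$. Together with (21), this proves (22).

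Since $v_j\le A$, the range $t\ge A/4$ contributes at most
$$-\frac cA\sum_jv_j\tag{23}$$
to (19).

**Step 3: the range $t<A/4$.** The $v_j$ can be arbitrarily small, so we need a bound proportional to $\sum_jv_j$. Put $B=A+|t|$ and $\Delta_j=a_j-A$.

By (16), $\beta(t,A)\ge c/B$ and $\theta_t\le CB$. For $|a-A|\le1$, the first two $a$-derivatives of $\beta$ are $O(B)$. So for large $A$ and $|a-A|\le B^{-3}$, we have $\beta(t,a)\ge c/(2B)$. On that interval, the first two $a$-derivatives of $\Psi(\beta(t,a))$ are at most $B^5$ in absolute value.

If the Euclidean norm satisfies $\|\Delta\|\le B^{-3}$, Taylor's theorem in (20) gives
$$p_0(t)-p(t)\le p_0(t)\Big[\alpha(t)\sum_j\Delta_j+MB^8\|\Delta\|^2\Big].\tag{24}$$
Here $\alpha(t)$ does not depend on the fading, and $|\alpha(t)|\le B^5$.

If $\|\Delta\|>B^{-3}$, then $|\alpha(t)\sum_j\Delta_j|\le\sqrt MB^8\|\Delta\|^2$ and $B^6\|\Delta\|^2>1$. The bracket in (24) is then at least one. Thus (24) holds for every fading realization.

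Take expectations. The linear term vanishes, and $\mathbb E\|\Delta\|^2=4A\sum_jv_j$. The contribution to (19) is at most
$$CMA^9e^{A/4}\,p_0(A/4)\sum_jv_j.$$
By (18), $MQ(3\sqrt A/4)=e^{(7/32+o(1))A}$. Hence, for large $M$,
$$p_0(A/4)\le\exp\big(-MQ(3\sqrt A/4)\big)\le\exp(-e^{A/5}).$$
The contribution is therefore $o(A^{-1})\sum_jv_j$. Adding (23) and using $\sum_jv_j>0$ proves (19). ∎

## References

1. W. Yang, G. Durisi and Y. Polyanskiy, Minimum energy to send $k$ bits over multiple-antenna fading channels, *IEEE Trans. Inf. Theory* 62 (2016); arXiv:1507.03843.
2. Y. Polyanskiy, H. V. Poor and S. Verdú, Minimum energy to send $k$ bits through the Gaussian channel with and without feedback, *IEEE Trans. Inf. Theory* 57 (2011).
3. A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture, arXiv:2607.14087 (2026).
4. C. W. Helstrom, The resolution of signals in white, Gaussian noise, *Proc. IRE* 43 (1955).
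5. R. A. Scholtz and C. L. Weber, Signal design for phase-incoherent communications, *IEEE Trans. Inf. Theory* 12 (1966).
6. C. A. Schaffner, *The Global Optimization of Phase-Incoherent Signals*, Ph.D. thesis, Caltech, 1968.
7. J. N. Pierce, Theoretical diversity improvement in frequency-shift keying, *Proc. IRE* 46 (1958).
8. R. S. Kennedy, *Fading Dispersive Communication Channels*, Wiley, 1969.
9. T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* 48 (2014).
10. S. Nakamura and H. Tsuji, The Gaussian correlation inequality for centered convex sets and the case of equality, arXiv:2504.04337 (2025).
11. L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007).
12. A. Balitskiy, R. Karasev and A. Tsigler, Optimality of codes with respect to error probability in Gaussian noise, arXiv:1701.07986 (2017).
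13. Applications of Royen's Gaussian correlation inequality in high-dimensional testing, arXiv:2610.15188 (2026).
14. E. Abbe, S.-L. Huang and E. Telatar, Proof of the outage probability conjecture for MISO channels, *IEEE Trans. Inf. Theory* 59 (2013).
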